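\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Var}{Var}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\nn}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\dOm}{\dot\Omega}
\newcommand{\Fq}{\mathfrak q}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
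\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Bp}{\boldsymbol p}

\begin{document}

\title[Two phase flow with large density variations]{Two phase inhomogeneous incompressible flow with large density variations in the $L_p$--$L_q$ class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30; Secondary: 35R35, 76D05.}
\keywords{Two-phase problem, inhomogeneous Navier--Stokes equations, maximal regularity, rough density, Young integral}

\begin{abstract}
Saito, Shibata and Zhang solved the two phase inhomogeneous Navier--Stokes equations with free boundaries in the $L_p$--$L_q$ class. They assumed $q>N$, a restricted range of $p$, a nearly piecewise constant density, and the solvability of a weak elliptic problem. We obtain local solutions of finite energy in every uniform $W^{2-1/r}_r$ domain of $\R^N$, with no elliptic hypothesis, whenever $2\le q\le r$, $q>N/2$ and $2/p+N/q<3$. The density may have variations of any size if it is uniformly continuous in each phase. For $q$ equal or close to $2$ it may be any measurable function with positive upper and lower bounds. In bounded domains, small velocities give global solutions for the same densities and exponents. Two restrictions are shown to be necessary: for every $q>2$ there is a two-valued density for which existence fails, and existence in our class also fails when $2/p+N/q\ge3$.
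\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}
Two immiscible viscous fluids fill open sets $\Omega_{\pm,t}\subset\R^N$, $N\ge2$. They are separated by an interface $\Gamma_t$, and are enclosed by a free surface $\Gamma_{+,t}$ and a rigid wall $\Gamma_-$. There is no surface tension. With $\dOm_t=\Omega_{+,t}\cup\Omega_{-,t}$, the equations are
\begin{equation}\label{INS}
\left\{\begin{aligned}
\rho(\pa_tv+v\cdot\nabla v)-\Di(\mu\DD(v)-\mathfrak pI)=\rho f,\quad \di v=0&\quad\text{in }\dOm_t,\\
(\pa_t+v\cdot\nabla)(\rho,\mu)=0&\quad\text{in }\dOm_t,\\
\jump{(\mu\DD(v)-\mathfrak pI)n}=\jump v=0&\quad\text{on }\Gamma_t,\\
(\mu\DD(v)-\mathfrak pI)n=0\ \text{ on }\Gamma_{+,t},\qquad v=0&\quad\text{on }\Gamma_-,\\
(\rho,\mu,v)|_{t=0}=(\rho_0,\mu_0,v_0)&\quad\text{in }\dOm:=\dOm_0,
\end{aligned}\right.
\end{equation}
and $\Gamma_t$, $\Gamma_{+,t}$ move with the fluid. Here $(\nabla v)_{ij}=\pa_jv_i$, $\DD(v)=\nabla v+\nabla v^\top$, $(\Di M)_i=\sum_j\pa_jM_{ij}$, $n$ is the unit normal and $\jump\cdot$ is the jump. A viscosity law $\mu=\mu(\rho)$ corresponds to $\mu_0=\mu(\rho_0)$. The sets $\Gamma_\pm$ may be empty, so droplets, closed containers and infinite layers are included.

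The theory of such problems goes back to Solonnikov \cite{So} and Beale \cite{Be} for one fluid. For two fluids in $L_2$-Sobolev and H\"older spaces we refer to Tanaka \cite{Ta} and to the book \cite{DS}. Our starting point is the work of Saito, Shibata and Zhang \cite{SSZ}, which uses the linear theory of \cite{SS11,MS}. Their local result \cite[Theorem 1.4]{SSZ} gives a solution in the $L_p$--$L_q$ maximal regularity class under three conditions:
\begin{enumerate}
\item[(i)] $q>N$, and either $p>2$, or $p<2$ and $1/p+N/q>3/2$;
\item[(ii)] $\rho_0$ is close in $L_\infty$ to a function $\eta$ that is constant in each phase;
\item[(iii)] the weak elliptic transmission problem for $\eta$ is uniquely solvable for the exponents $q$ and $q'$.
\end{enumerate}
Their global result for droplets \cite[Theorem 1.5]{SSZ} assumes (i), and that $\rho_0$ and $\mu_0$ are constant in each phase.

Since then, condition (iii) has been studied for unbounded domains in \cite{SZ}, and Oishi and Saito have treated two fluids separated by a flat interface, see \cite{Sa}. For one fluid in the half-space, Besov space theories are developed in \cite{DHMT,SW}. Mucha, Piasecki and Shibata \cite{MPS} obtain global solutions near the half-space for densities close to a constant.

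Much rougher densities are allowed when there is neither a free surface nor a viscosity jump, see \cite{DM13,PZZ,DM19,HSWZ}. In two dimensions and without outer boundary, viscosity jumps are treated by Liao and Zimmermann \cite{LZ} under a smallness condition on the data. They are also treated by Gancedo, Garc\'ia-Ju\'arez and Luna-Velasco \cite{GGL} for small viscosity contrast and piecewise H\"older densities, which may vanish.

We determine here how far (i)--(iii) can be removed for \eqref{INS}, with arbitrary viscosity contrast.

\subsection{Main results}
From now on $\rho$ and $\mu$ denote $\rho_0$ and $\mu_0$. We always assume the following.
\begin{enumerate}
\item[(A1)] $\Omega=\Omega_+\cup\Gamma\cup\Omega_-$ is a domain with $\pa\Omega=\Gamma_+\cup\Gamma_-$ and $\pa\Omega_\pm=\Gamma\cup\Gamma_\pm$. The sets $\Omega_\pm$ are uniformly of class $W^{2-1/r}_r$, $N<r<\infty$, in the sense of \cite[Definition 1.1]{SSZ}. The surfaces $\Gamma,\Gamma_+,\Gamma_-$ are at positive distance from one another.
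\item[(A2)] $\rho$ and $\mu$ are measurable, are bounded above and below by positive constants, and satisfy $\sup_x\|\nabla\mu\|_{L_r(\dOm\cap\{|\xi-x|<1\})}<\infty$.
\end{enumerate}

We use Lagrangian coordinates. For a velocity $u(\xi,t)$ put
\[
Y=\int_0^tu\,dt',\quad X=\xi+Y,\quad B=\nabla Y,\quad F=I+B,\quad A=\cof F,\quad S=\mu(\nabla uA^\top+A\nabla u^\top)A .
\]
Then \eqref{INS} becomes
\begin{equation}\label{L}
\left\{\begin{aligned}
\rho\pa_tu-\Di(S-\Fq A)=\rho f(X,t),\quad A:\nabla u=0&\quad\text{in }\dOm\times]0,T[,\\
\jump{(S-\Fq A)n}=\jump u=0&\quad\text{on }\Gamma\times]0,T[,\\
(S-\Fq A)n=0\ \text{ on }\Gamma_+\times]0,T[,\qquad u=0&\quad\text{on }\Gamma_-\times]0,T[,\\
u|_{t=0}=v_0&\quad\text{in }\dOm.
\end{aligned}\right.
\end{equation}

Write $W^k_\ell=W^k_\ell(\dOm)$ and $W^{2,1}_{\ell,p}=L_p(0,T;W^2_\ell)\cap W^1_p(0,T;L_\ell)$. Let $J_\ell$ consist of the fields in $L_\ell$ that are orthogonal to all gradients $\nabla\varphi\in L_{\ell'}(\Omega)$ with $\varphi|_{\Gamma_+}=0$. Let $D_\ell$ consist of those $u\in W^2_\ell\cap J_\ell$ for which $\jump u=0$, $u|_{\Gamma_-}=0$, and the tangential parts of $\jump{\mu\DD(u)n}$ on $\Gamma$ and of $\mu\DD(u)n$ on $\Gamma_+$ vanish. The initial velocity is taken in
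\[
\CD=(J_2\cap L_q,\ D_2\cap W^2_q)_{1-1/p,p}.
\]
For bounded $\Omega$ this is exactly the space $\CD^{2-2/p}_{q,p}=(J_q,D_q)_{1-1/p,p}$ of \cite{SSZ}.

Our set of exponents is
\[
\CI=\Big\{(p,q)\in\,]1,\infty[\times[2,\infty[\ :\ q>\frac N2,\ \ \frac2p+\frac Nq<3\Big\}.
\]
It contains all of $]1,\infty[\times]N,\infty[$. For $N=2,3$ it consists of all scaling subcritical pairs with $q\ge2$. Given $(p,q)\in\CI$ with $q\le r$, we fix $s$ and $\alpha$ such that
\begin{equation}\label{salpha}
s>N,\qquad q\le s\le r,\qquad \theta:=1-\frac N2\Big(\frac1q-\frac1s\Big)>\frac1p,\qquad \frac1\theta\le\alpha<2 .
\end{equation}
If $q>N$ one can take $(s,\alpha)=(q,1)$. If $q\le N$, every $s$ slightly larger than $N$ is possible, because $\frac32-\frac N{2q}>\max\{\frac12,\frac1p\}$.

For a Banach space $E$, let $V^\alpha(E)$ be the space of continuous paths $y:[0,T]\to E$ with
\[
\Var(y;E):=\sup_{0\le t_0<\dots<t_k\le T}\Big(\sum_i\|y(t_{i+1})-y(t_i)\|_E^\alpha\Big)^{1/\alpha}<\infty .
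\]

\begin{defi}\label{def}
A \emph{solution} on $[0,T]$ is a pair $(u,\Fq)$ that satisfies \eqref{L} and
\[
u\in W^{2,1}_{2,p}\cap W^{2,1}_{q,p},\qquad \nabla\Fq\in L_p(0,T;L_2\cap L_q),\qquad A^\top u(t)\in J_2,\qquad Y\in V^\alpha(W^2_s).
\]
If $\Gamma_+=\emptyset$, pressures that differ by a function of time are identified.
\end{defi}

The third condition excludes a flux from infinity, and is automatic for bounded $\Omega$. The fourth is automatic for $(s,\alpha)=(q,1)$. So for bounded $\Omega$ and $q>N$ this is the class used in \cite{SSZ}.

The last hypothesis concerns the density. The constants $c$ and $q_*$ in it are provided by Theorem \ref{thm:lin}.
\begin{enumerate}
\item[(A3)] One of the following holds.
\begin{enumerate}
\item[(a)] $\|\rho-\eta\|_{L_\infty}\le c$, where $\eta$ is uniformly continuous in each of $\Omega_\pm$ and has positive upper and lower bounds, and $c=c(\dOm,\mu,\eta,p,q)>0$.
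\item[(b)] $2\le q<q_*$, where $q_*=q_*(\dOm,\mu,\rho,p)>2$.
\end{enumerate}
\end{enumerate}
In particular, (a) holds for every $\rho$ that is uniformly continuous in each phase, and (b) holds for every $\rho$ when $q=2$.

\begin{theo}\label{thm:local}
Let $(p,q)\in\CI$, $q\le r$, and assume {\rm(A1)--(A3)}. There are $c_1,\kappa,C>0$ with the following property. If
\[
M:=\|v_0\|_{\CD}+\|f\|_{L_p(0,1;L_2(\Omega)\cap W^1_\infty(\R^N))}<\infty
\]
and $T\le c_1(1+M)^{-1/\kappa}$, then \eqref{L} has a unique solution on $[0,T]$, and
\[
\|u\|_{W^{2,1}_{2,p}\cap W^{2,1}_{q,p}}+\|\nabla\Fq\|_{L_p(0,T;L_2\cap L_q)}\le CM .
\]
If $q>N$ and $\dOm,\rho,\mu$ satisfy the hypotheses of \cite[Theorem 1.4]{SSZ}, then for every $1<p<\infty$ the same holds without finite energy. That is, $L_2$, $J_2$, $D_2$, $W^{2,1}_{2,p}$ may be replaced by $L_q$, $J_q$, $D_q$, $W^{2,1}_{q,p}$ throughout.
\end{theo}

A \emph{rigid motion} is a field $\Bp(x)=Wx+b$ with $W$ antisymmetric.

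\begin{theo}\label{thm:global}
Let $(p,q)\in\CI$, $q\le r$, and assume {\rm(A1)--(A3)}. Let $\Omega$ be bounded and $f=0$. If $\Gamma_-=\emptyset$, assume that $\int_\Omega\rho v_0\cdot\Bp\,d\xi=0$ for all rigid motions $\Bp$. There are $\ep,c_2,C>0$, independent of $v_0$, such that for $\|v_0\|_\CD\le c_2$ problem \eqref{L} has a unique solution on every interval $[0,T]$. Uniformly in $T$,
\[
\|e^{\ep t}u\|_{W^{2,1}_{q,p}}+\|e^{\ep t}\nabla\Fq\|_{L_p(0,T;L_q)}+\Var(Y;W^2_s)\le C\|v_0\|_\CD .
\]
\end{theo}

One would like to delete (A3) from Theorem \ref{thm:local}. This is possible for $q=2$, and the next theorem shows that it is impossible for every other $q$.

\begin{theo}\label{thm:sharp}
Let $\dOm$ and $\mu$ be as in {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item Let $(p,q)\in\CI$ with $2<q\le r$, and let $\rho_1,\rho_2>0$ satisfy
\[
\frac{\rho_2}{\rho_1}\ge\cot^2\Big(\frac\pi4\Big(1-\frac2q\Big)\Big).
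\]
Then there are a density with values in $\{\rho_1,\rho_2\}$, a compactly supported Lipschitz field $f_0$, and $\phi\in L_p(0,1)$ with the following property. Problem \eqref{L} with $v_0=0$ and $f=\phi(t)f_0(x)$ has no solution, for any $T>0$ and any $(s,\alpha)$ in \eqref{salpha}.
\item Let $1<p<\infty$, $q\ge2$, $q>N/2$ and $2/p+N/q\ge3$. Let $f=0$, and let $\rho$ be constant on some ball in $\dOm$. Then there is $v_0\in\CD$ for which \eqref{L} has no solution, for any $T>0$, $s>N$ and $\alpha\in[1,2[$.
\end{enumerate}
\end{theo}

\begin{rema}
\begin{enumerate}
\item The main case of \cite[Theorem 1.4]{SSZ} assumes $\nabla\rho\in L_q(\dOm)$ with $q>N$, which implies (A3)(a). For data of finite energy, conditions (ii), (iii) and the restriction on $p$ are then all superfluous. For merely bounded densities, Theorem \ref{thm:sharp}(1) shows that the smallness constant in that theorem is at most of order $1/q$ as $q\to\infty$.
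\item Arbitrary measurable densities as in (A2) are covered with $q=2$ for $N=2$, $p>1$ and for $N=3$, $p>4/3$. These conditions say that the regularity index $2-2/p$ of $v_0$ exceeds the critical value $N/2-1$. For $N=4$ such densities are covered with $p\ge2$ and $q$ slightly larger than $2$.
\item In both existence theorems $Y(t)$ is small in $W^1_\infty(\Omega)$, so it has an extension to $\R^N$ with Lipschitz constant below $1/2$. Hence $X(t)$ is bi-Lipschitz, preserves volume, and is of class $C^{2-N/s}$ in each phase. Composition with $X(t)^{-1}$ gives a solution of \eqref{INS}.
\item We do not treat $q<2$ or $q\le N/2$, and hence not arbitrary measurable densities for $N\ge5$. Nor do we treat vacuum, or large density variations together with infinite energy.
\end{enumerate}
\end{rema}

For $q\le N$ the norm of $W^{2,1}_{q,p}$ does not control $\int_0^T\|\nabla u\|_{L_\infty}dt$, on which the Lagrangian method usually rests. We do not estimate this quantity. Integrated in time, the momentum equation is a stationary Stokes system for the increments of $Y$, in which the density appears only on the right-hand side. This bounds $Y$ in $V^\alpha(W^2_s)$, and the nonlinear terms are then Young integrals \cite{Yo}.

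Several other ideas are borrowed. Gaining regularity of a deformation by integration in time is familiar in viscoelasticity \cite{Pe,Ry}. The use of $L_2\cap L_q$ in general domains is due to Farwig, Kozono and Sohr \cite{FKS}. From Shibata \cite{Sh15,Sh20} we take the $W^{-1}_q$ norm for time derivatives of boundary data, and the form of the nonlinear terms without pressure. Theorem \ref{thm:sharp}(1) uses Kellogg's checkerboard singularity \cite{Ke}.

Section \ref{sec:lin} contains the linear theory. Theorems \ref{thm:local}, \ref{thm:global} and \ref{thm:sharp} are proved in Sections \ref{sec:loc}, \ref{sec:glob} and \ref{sec:sharp}. Three inequalities are collected in the appendix.

\section{Functional spaces and linear estimates}\label{sec:lin}

\subsection{Functional spaces}
We write $\|\cdot\|_\ell$ for the norm of $L_\ell(\Omega)$, $(\cdot,\cdot)$ for the $L_2(\Omega)$ pairing, and $L_pE=L_p(0,T;E)$. Functions in $W^1_\ell$ may jump across $\Gamma$, while those in $W^1_\ell(\Omega)$ may not. The space $W^{-1}_\ell$ is the dual of $W^1_{\ell',0}(\dOm)$. It consists of the distributions $G_0+\di G$ on $\dOm$ with $G_0,G\in L_\ell$.

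We often use the following consequence of Sobolev's inequality. A bounded function whose gradient is uniformly locally in $L_\sigma(\dOm)$, $\sigma>N$, is a multiplier of $W^1_\ell$ for $1<\ell\le\sigma$. By duality it is a multiplier of $W^{-1}_\ell$ for $\ell\ge2$.

Let $\CT_\pm$ be the set of Lipschitz functions, or fields, on $\overline\Omega$ that have bounded support and vanish on $\Gamma_\pm$. Put $V=\{u\in W^1_2(\Omega)\cap J_2:u|_{\Gamma_-}=0\}$.

For $0<T\le\infty$, let $\CY_\ell$ be the space of data $Z=(h,R,g,H)$ with
\[
\|Z\|_{\CY_\ell}=\|(h,R,\pa_tR)\|_{L_pL_\ell}+\|(g,H)\|_{L_pW^1_\ell}+\|\pa_tH\|_{L_pW^{-1}_\ell}<\infty,
\]
such that $R(0)=0$, $H(0)=0$ and $(R,\nabla\varphi)=-(g,\varphi)$ for $\varphi\in\CT_+$. Here $H$ is matrix valued.

Define $\ell_0=2\le\ell_1\le\dots\le\ell_N=q$ by $\frac1{\ell_i}=\frac12-\frac iN(\frac12-\frac1q)$, and let $\Lambda=\{\ell_0,\dots,\ell_N\}$. Put $\CY=\bigcap_{\ell\in\Lambda}\CY_\ell$. Let $\CX$ be the space of fields $u$ with $\jump u=0$, $u|_{\Gamma_-}=0$ and
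\[
\|u\|_\CX=\sum_{\ell\in\Lambda}\|u\|_{W^{2,1}_{\ell,p}}+\|u(0)\|_\CD<\infty .
\]

By the trace method of real interpolation, each $v_0\in\CD$ is the initial value of some
\begin{equation}\label{trace}
U\in W^1_p(\R_+;J_2\cap L_q)\cap L_p(\R_+;D_2\cap W^2_q)\quad\text{of norm at most }C\|v_0\|_\CD .
\end{equation}
Data in $\CY_\ell$, and fields $u-U$ with $U(0)=u(0)$, can be reflected evenly about $t=T$ and continued by zero for $t>2T$. So elements of $\CY_\ell$ and $\CX$ extend to $\R_+$ with bounds independent of $T$.

\subsection{The linear problem}
Given a bounded operator $K$, consider
\begin{equation}\label{S}
\left\{\begin{aligned}
\rho\pa_tu+Ku-\Di(\mu\DD(u)-\Fq I-H)=h,\quad\di u=g=\di R&\quad\text{in }\dOm,\\
\jump{(\mu\DD(u)-\Fq I-H)n}=\jump u=0&\quad\text{on }\Gamma,\\
(\mu\DD(u)-\Fq I-H)n=0\ \text{ on }\Gamma_+,\qquad u=0&\quad\text{on }\Gamma_-.
\end{aligned}\right.
\end{equation}
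We call $u$ a \emph{weak solution} if it lies in $W^1_pL_2\cap L_pW^1_2(\Omega)$ on bounded parts of $\Omega$, vanishes on $\Gamma_-$, and for almost every $t$ there is $\Fq\in L_{2,loc}(\overline\Omega)$ with
\begin{equation}\label{weak}
\begin{aligned}
(\rho\pa_tu+Ku,\varphi)+(\mu\DD(u)-\Fq I-H,\nabla\varphi)&=(h,\varphi)&&(\varphi\in\CT_-),\\
(u-R,\nabla\varphi)&=0&&(\varphi\in\CT_+).
\end{aligned}
\end{equation}
It is an \emph{energy solution} if the integrability holds on all of $\Omega$ and $u-R\in J_2$. A weak solution in $W^{2,1}_{\ell,p}$ with $Z\in\CY_\ell$ satisfies \eqref{S} in the strong sense, and the first equation then bounds $\nabla\Fq$ in $L_pL_\ell$. We therefore state estimates for $u$ only.

We call $K$ \emph{coercive} if it is bounded on $L_2$ and $L_q$, symmetric on $L_2$, and the form
\[
a(u,\varphi)=(Ku,\varphi)+\tfrac12(\mu\DD(u),\DD(\varphi))
\]
satisfies $a(u,u)\ge c_0\|u\|_{W^1_2}^2$ on $V$ for some $c_0>0$. By Korn's inequality, $K=I$ and $K=\rho$ are coercive.

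\begin{theo}\label{thm:lin}
Let $1<p<\infty$ and $2\le q\le r$. The constants in {\rm(A3)} can be chosen so that the following holds under {\rm(A1)--(A3)}. Let $K$ be coercive and $T\le\infty$, or let $K=0$ and $T\le1$. For $v_0\in\CD$ and $Z\in\CY$, problem \eqref{S} has a unique energy solution with $u(0)=v_0$, and
\[
\|u\|_\CX\le C(\|v_0\|_\CD+\|Z\|_\CY)
\]
with $C$ independent of $T$.
\end{theo}

\subsection{The pressure}
For small $d>0$ choose balls $O_j$ with radii in $[d/8,d]$ and bounded overlap, whose concentric halves cover $\overline\Omega$. We require that each $O_j$ either lies in $\dOm$, or is centred on one of the three surfaces and does not meet the other two. Take $\zeta_j\in C_c^\infty(O_j)$ with $\sum\zeta_j=1$ on $\overline\Omega$ and $|\nabla^k\zeta_j|\le C_kd^{-k}$.

Let $U_j=O_j\cap\Omega$. Write $\psi_j$ for the mean of a function $\psi$ over $U_j$, except that $\psi_j:=0$ if $O_j$ is centred on $\Gamma_+$. The sets $U_j$ are star-shaped with respect to balls of radius comparable to $d$. Bogovski\u\i's construction \cite[Section III.3]{Ga} gives linear operators $\CB_j:L_\ell(U_j)\to W^1_\ell(\Omega)$, $1<\ell<\infty$, such that $\CB_j\psi$ vanishes outside $O_j$ and on $\Gamma_-$, and
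\begin{equation}\label{bog}
\di\CB_j\psi=\psi-\psi_j\ \text{ in }U_j,\qquad d^{-1}\|\CB_j\psi\|_\ell+\|\nabla\CB_j\psi\|_\ell\le C_\ell\|\psi\|_{L_\ell(U_j)} .
\end{equation}
For a ball centred on $\Gamma_+$, one continues $\psi$ to $O_j$ by the constant that makes its mean zero, and solves in $O_j$.

Suppose that
\begin{equation}\label{ml}
2\le m\le\ell\le r,\qquad \frac1m-\frac1\ell<\frac1N .
\end{equation}
Test \eqref{weak} with $\CB_j\psi$ and use $W^1_{\ell'}(U_j)\subset L_{m'}(U_j)$. By duality,
\begin{equation}\label{press}
\|\Fq-\Fq_j\|_{L_\ell(U_j)}\le C_d\big(\|\rho\pa_tu+Ku-h\|_{L_m(U_j)}+\|(\nabla u,H)\|_{L_\ell(U_j)}\big).
\end{equation}

\begin{lemm}\label{lem:var}
Let $Z\in\CY_2$. In the definition of an energy solution, the first line of \eqref{weak} may be replaced by
\begin{equation}\label{var}
(\rho\pa_tu,\varphi)+a(u,\varphi)=(h,\varphi)+(H,\nabla\varphi)\qquad(\varphi\in V).
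\end{equation}
An energy solution is determined by $Z$ and $u(0)$.
\end{lemm}

\begin{proof}
Split $\Fq=\Fq'+\Fq''$ with $\Fq'=\sum\zeta_j(\Fq-\Fq_j)$ and $\Fq''=\sum\zeta_j\Fq_j$. By \eqref{press} with $m=\ell=2$, both $\Fq'$ and $\nabla\Fq''=\sum(\Fq_j-\Fq)\nabla\zeta_j$ are in $L_2$. Also $\Fq''=0$ on $\Gamma_+$. So $(\Fq,\di\varphi)=(\Fq',\di\varphi)-(\nabla\Fq'',\varphi)$ for $\varphi\in\CT_-$. The right-hand side is continuous in the $W^1_2$ norm and vanishes on $V$. This gives \eqref{var}.

The converse is de Rham's argument. By using the $\CB_j$ along chains of balls, every $L_2$ function with bounded support (and mean zero if $\Gamma_+=\emptyset$) is the divergence of a $W^1_2(\Omega)$ field with bounded support that vanishes on $\Gamma_-$. The bound depends only on the support. Solenoidal fields of this kind belong to $V$. Hence a bounded functional that vanishes on $V$ has the form $(\Fq,\di\varphi)$ on $\CT_-$, with $\Fq\in L_{2,loc}(\overline\Omega)$.

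The difference of two energy solutions lies in $V$ for almost every $t$. Uniqueness follows by using it in \eqref{var} and applying Gronwall's lemma.
\end{proof}

\subsection{Local regularity}
In this subsection $T=\infty$ and $u(0)=0$. A \emph{flat configuration} is $\R^N$, with or without the interface $\{y_N=0\}$, or a half-space whose boundary is of type $\Gamma_+$ or $\Gamma_-$. It carries coefficients $\rho^\flat,\mu^\flat>0$ that are constant in each phase. In a flat configuration $J_\ell$ is the annihilator of $\nabla\CT_+$.

We quote the following result; see \cite{SS11,MS} for the interface and \cite{SS12,Sh14} for the other cases. Let $1<\ell<\infty$ and $\operatorname{Re}\lambda\ge1$, and replace $\rho\pa_t+K$ in \eqref{S} by $\lambda\rho^\flat$. For $h,R\in L_\ell$ and $g,H\in W^1_\ell$, with $g$ and $R$ related as above, there is a unique velocity $u\in W^2_\ell$ that solves the problem with $\nabla\Fq\in L_\ell$. It has the form
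\[
u=\CS(\lambda)\big(h,\lambda R,\lambda^{1/2}(g,H),(g,H),\nabla(g,H)\big),
\]
where $\CS(\lambda):L_\ell\to W^2_\ell$ is holomorphic. For $k=0,1$ the families $(\lambda\pa_\lambda)^k\big((\lambda,\nabla,\nabla^2)\CS(\lambda)\big)$ are $\mathcal R$-bounded on $L_\ell$.

A \emph{$\delta$-bent copy} of a flat configuration is its image under a diffeomorphism $\Phi$ of $\R^N$, with coefficients $\rho,\mu$, such that
\[
\|\nabla\Phi-I\|_{W^1_r(\R^N)}+\|\mu\circ\Phi-\mu^\flat\|_{W^1_r}+\|\rho\circ\Phi-\rho^\flat\|_{L_\infty}\le\delta .
\]

\begin{lemm}\label{lem:bent}
Fix a flat configuration and $2\le\ell\le r$. There are $\delta,C>0$ with the following property. On any finite disjoint union of $\delta$-bent copies, problem \eqref{S} with $K=\rho$ and $Z\in\CY_2\cap\CY_\ell$ has an energy solution, and $\|u\|_{W^{2,1}_{\ell,p}}\le C\|Z\|_{\CY_\ell}$. The spatial norms are taken over the union, and $C$ does not depend on the number of copies.
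\end{lemm}

\begin{proof}
\emph{Flat copies.} By the theorems of Fubini and Kahane, an $\mathcal R$-bounded family on $L_\ell$ that acts separately on each copy has an $\mathcal R$-bound independent of the number of copies. So Weis's multiplier theorem \cite{We} applies with uniform constants.

Extend $g$ and $H$ from each half-space by the rule $-3H(y',-y_N)+4H(y',-2y_N)$. This extension is bounded on both $W^1_\ell$ and $W^{-1}_\ell$. The $\mathcal R$-bounded symbol $\lambda^{1/2}(1-\Delta)^{1/2}(\lambda+1-\Delta)^{-1}$ then gives
\begin{equation}\label{half}
\|(1+\pa_t)^{1/2}(g,H)\|_{L_pL_\ell}\le C\big(\|(g,H)\|_{L_pW^1_\ell}+\|\pa_t(g,H)\|_{L_pW^{-1}_\ell}\big)\le C\|Z\|_{\CY_\ell}.
\end{equation}
The symbol $\CS(\lambda)$, $\operatorname{Re}\lambda=1$, now yields a solution with the required estimate. The same holds for the exponent $2$.

These two solutions coincide. It suffices to check this for each $\lambda$. Mollify the $L_2$ solution in $y'$. Then $u$, $\nabla u$, $\nabla'\nabla u$ and $\nabla'\Fq$ lie in $L_2\cap L_\infty$, and the equations put $\pa_N^2u$ and $\pa_N\Fq$ in $L_\ell$. By uniqueness the result is the mollified $L_\ell$ solution.

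\emph{Bent copies.} Compose all functions with $\Phi$. In this paragraph let $F=\nabla\Phi$, $A=\cof F$ and $G=\big(\mu(\nabla uF^{-1}+F^{-\top}\nabla u^\top)-H\big)A$. Multiply the transformed momentum equation and stress conditions by $A^{-1}$. The result is the flat problem with the data
\begin{gather*}
h^\flat=F^\top h+(\rho^\flat I-\rho F^\top)(\pa_t+1)u-\sum_k(\pa_kA^{-1})Ge_k,\qquad H^\flat=\mu^\flat\DD(u)-A^{-1}G,\\
R^\flat=A^\top R+(I-A^\top)u,\qquad g^\flat=g\det F+(I-A):\nabla u .
\end{gather*}
The coefficients do not depend on time. By the multiplier property, the terms containing $u$ are bounded in $\CY_k$ by $C\delta\|u\|_{W^{2,1}_{k,p}}$, and the others by $C\|Z\|_{\CY_k}$, for $k=2,\ell$. For small $\delta$ a Neumann series converges for both exponents.
\end{proof}

\begin{lemm}\label{lem:reg}
Let $\rho$ be uniformly continuous in each phase, and assume \eqref{ml}. Let $u$ be a weak solution of \eqref{S} with $K=0$ and $Z\in\CY_\ell$. If the right-hand side below is finite, then $u\in W^{2,1}_{\ell,p}$ and
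\[
\|u\|_{W^{2,1}_{\ell,p}}\le C\big(\|Z\|_{\CY_\ell}+\|\pa_tu\|_{L_pL_m}+\|u\|_{L_pW^1_\ell}\big).
\]
\end{lemm}

\begin{proof}
Near the centre of a boundary ball, the surface is flattened by a $W^2_r$ diffeomorphism with uniform bounds. After a rotation and a linear change of the flat coordinates, its differential at the centre is $I$. Dilate space by $1/d$ and time by $1/d^2$. On a fixed ball, the differential and $\mu$ then differ from their (one-sided) values at the centre by $O(d^{1-N/r})$ in $W^1_r$. The oscillation of $\rho$ in each phase tends to zero with $d$.

Cut off these differences. The values of the coefficients at the centres range over a compact set. We can therefore fix $d$ and finitely many flat configurations so that, in each dilated ball $O_j$, our problem agrees with a bent copy to which Lemma \ref{lem:bent} applies.

Let $\gamma=\nabla\zeta_j\cdot(u-R)$. Then $\gamma_j=0$, by \eqref{weak} with $\varphi=\zeta_j$ if $O_j$ does not meet $\Gamma_+$, and by definition otherwise. Replace $\varphi$ by $\zeta_j\varphi$ in \eqref{weak}. We find that $\zeta_ju$, with pressure $\zeta_j(\Fq-\Fq_j)$, is an energy solution in the bent copy, for $K=d^{-2}\rho$ and the data
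\begin{gather*}
h^j=\zeta_jh+d^{-2}\rho\zeta_ju-\big(\mu\DD(u)-(\Fq-\Fq_j)I-H\big)\nabla\zeta_j,\qquad R^j=\zeta_jR+\CB_j\gamma,\\
g^j=\zeta_jg+\nabla\zeta_j\cdot u,\qquad H^j=\zeta_jH+\mu(u\otimes\nabla\zeta_j+\nabla\zeta_j\otimes u).
\end{gather*}
By Lemma \ref{lem:var} it is, after dilation, the solution given by Lemma \ref{lem:bent}.

To bound these data, use \eqref{press} for the pressure. For $\pa_t\CB_j\gamma$, use \eqref{bog} and $W^1_m(U_j)\subset L_\ell(U_j)$. For $\pa_tH^j$, use $L_m\subset W^{-1}_\ell$ and a representation $\pa_tH=G_0+\di G$. At each time, sum the $\ell$-th powers over $j$, noting that
\[
\sum_j\|\pa_tu\|_{L_m(U_j)}^\ell\le C\|\pa_tu\|_m^\ell\qquad\text{since }m\le\ell .
\]
Thus the $\CY_\ell$ norm of the data on any finite union of the copies is bounded by the right-hand side of the lemma. Lemma \ref{lem:bent}, monotone convergence and $u=\sum\zeta_ju$ finish the proof.
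\end{proof}

\begin{coro}\label{cor:stat}
Let $2\le\ell\le r$, $h\in L_\ell$ and $g,H\in W^1_\ell$. Let $y\in W^1_\ell(\Omega)$ vanish on $\Gamma_-$, with $\di y=g$. Suppose that $(\mu\DD(y)-\Fq I-H,\nabla\varphi)=(h,\varphi)$ for some $\Fq\in L_{2,loc}(\overline\Omega)$ and all $\varphi\in\CT_-$. Then
\[
\|y\|_{W^2_\ell}\le C\big(\|h\|_\ell+\|(g,H,y)\|_{W^1_\ell}\big).
\]
\end{coro}

\begin{proof}
Fix $0\ne\chi\in C_c^\infty(\R_+)$. Apply Lemma \ref{lem:reg}, with density $1$ and $m=\ell$, to $\chi y$ and the data $(\chi h+\chi'y,\chi y,\chi g,\chi H)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
Uniqueness is in Lemma \ref{lem:var}. The case $K=0$, $T\le1$ follows from the case $K=\rho$ on multiplying by $e^{-t}$. By extending the data we may take $T=\infty$.

Extend $n$ to a bounded field on $\Omega$ whose gradient is uniformly locally in $L_r$. The field $U$ in \eqref{trace}, with the pressure $\mu\DD(U)n\cdot n$, solves \eqref{S} with $R=0$, $H=0$ and some $h\in L_p(L_2\cap L_q)$. Subtracting it, we may take $v_0=0$.

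\smallskip
\emph{Step 1: $q=2$ and arbitrary $\rho$.} Let $|\arg\lambda|<3\pi/4$ and $\nu=1+|\lambda|$. For data independent of time, we seek $u\in W^1_2(\Omega)$ with $u|_{\Gamma_-}=0$, $u-R\in J_2$ and
\[
\lambda(\rho u,\varphi)+a(u,\varphi)=(h,\varphi)+(H,\nabla\varphi)\qquad(\varphi\in V).
\]
Use the covering with $d=d_0\nu^{-1/2}$, $d_0$ small, and put $u_1=\sum\CB_j(\zeta_jg+\nabla\zeta_j\cdot R)$. Each summand differs from $\zeta_jR$ by an element of $J_2$, so $u_1-R\in J_2$. By \eqref{bog},
\[
\nu^{1/2}\|u_1\|_2+\|\nabla u_1\|_2\le C(\|g\|_2+\nu^{1/2}\|R\|_2).
\]
The Lax--Milgram lemma gives a unique $u\in u_1+V$. Together with Lemma \ref{lem:int} it yields
\begin{align}
\nu\|u\|_2+\nu^{1/2}\|\nabla u\|_2&\le C\big(\|h\|_2+\nu\|R\|_2+\nu^{1/2}\|(g,H)\|_2\big)\notag\\
&\le C\big(\|h\|_2+\nu\|(R,H)\|_{E_0}+\|(R,H)\|_{E_1}\big).\label{res}
\end{align}
Here $E_1$ is the Hilbert space of pairs $(R,H)$ with $R\in L_2$ and $g,H\in W^1_2$, and $E_0$ is its closure in $L_2\times W^{-1}_2$. The solution is holomorphic in $\lambda$, as one sees by keeping $u_1$ fixed.

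Since $E_1$ is densely and continuously embedded in $E_0$, it is the domain of a positive invertible self-adjoint operator $L$ in $E_0$. By \eqref{res}, the map that sends $(h,G)$ to $(\lambda u,u)$, where $(R,H)=(\lambda+L)^{-1}G$, is holomorphic and uniformly bounded from $L_2\times E_0$ to $L_2\times W^1_2$. Cauchy's formula gives Mikhlin's condition on the imaginary axis. As the spaces are Hilbert spaces, the map is a Fourier multiplier on $L_p(\R)$. It is causal by the Paley--Wiener theorem.

Given $Z\in\CY_2$, extended by zero to $t<0$, apply this multiplier to $h$ and $G=(\pa_t+L)(R,H)$. By Lemma \ref{lem:var} we obtain an energy solution with
\begin{equation}\label{L2}
\|\pa_tu\|_{L_pL_2}+\|u\|_{L_pW^1_2}\le C\|Z\|_{\CY_2}.
\end{equation}
Now apply Lemma \ref{lem:reg} with density $1$, $m=\ell=2$, and $h$ replaced by $h+(1-\rho)\pa_tu-Ku$. This gives $\|u\|_{W^{2,1}_{2,p}}\le C\|Z\|_{\CY_2}$.

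\smallskip
\emph{Step 2: $K=I$, case {\rm(a)}.} First let $\rho=\eta$. We have $W^2_{\ell_i}\subset W^1_{\ell_{i+1}}$. So Step 1 and Lemma \ref{lem:reg}, applied successively with $(m,\ell)=(\ell_i,\ell_{i+1})$, give $\|u\|_\CX\le C\|Z\|_\CY$. If $\|\rho-\eta\|_{L_\infty}\le c$ with $c$ small, the term $(\eta-\rho)\pa_tu$ is handled by a Neumann series.

\smallskip
\emph{Step 3: $K=I$, case {\rm(b)}.} Put $\widetilde L_\ell=L_2\cap L_\ell$ for $\ell\ge2$ and $\widetilde L_\ell=L_2+L_\ell$ for $1<\ell<2$. This is the Orlicz space of a function that behaves like $z^2$ near $0$ and like $z^\ell$ near $\infty$. Hence the spaces $L_p\widetilde L_\ell$ form a complex interpolation scale, and $(\widetilde L_\ell)'=\widetilde L_{\ell'}$.

Let $\CM_\rho h=\pa_tu$, where $u$ is the solution for density $\rho$ and data $(h,0,0,0)$. By Step 2, $\CM_1$ is bounded on $L_p\widetilde L_r$ and on $L_{p'}\widetilde L_r$. It is a convolution in time. Since $a$ is symmetric, its transpose on the whole line is its conjugate by $t\mapsto-t$. So $\CM_1$ is bounded on $L_p\widetilde L_\ell$ for $r'\le\ell\le r$.

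The solution for density $1$ and force $h_1$ is the solution for density $\rho$ and force
\[
h=\big(I+(\rho-1)\CM_1\big)h_1 .
\]
By Step 1 this operator is invertible on $L_pL_2$, with inverse $I+(1-\rho)\CM_\rho$. By \v Sne\u\i berg's theorem \cite{Sn}, an operator that is bounded on a complex interpolation scale and invertible at an interior point is invertible at all nearby points. So there is $q_*>2$ such that it is invertible on $L_p\widetilde L_q$ for $2\le q<q_*$. With Step 2 for density $1$, this proves the theorem for data $(h,0,0,0)$. General data reduce to these by subtracting the solution for density $1$.

\smallskip
\emph{Step 4: general $K$.} The operators $K_\sigma=(1-\sigma)I+\sigma K$, $0\le\sigma\le1$, are uniformly coercive. Let $u\in\CX$ be a solution for $K_\sigma$. The case $K=I$ and the Gagliardo--Nirenberg inequality give
\[
\|u\|_\CX\le C\|Z\|_\CY+C\|u\|_{L_p(L_2\cap L_q)}\le C\|Z\|_\CY+\tfrac12\|u\|_\CX+C\|u\|_{L_pL_2}.
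\]
By \eqref{L2}, $\|u\|_\CX\le C\|Z\|_\CY$ uniformly in $\sigma$. The method of continuity completes the proof. \qed

\section{Local well-posedness}\label{sec:loc}

In this section $(p,q)\in\CI$, $q\le r$, $K=0$ and $T\le1$. Let $\kappa>0$ be as in Lemma \ref{lem:prod}, decreased if necessary so that $\kappa\le\theta-1/p$. Put $\tau=T^\kappa$. Constants do not depend on $T$. Hypothesis (A3) is not used before Subsection \ref{ss:fix}.

\subsection{Reduction}\label{ss:red}
Let $\CE$ denote restriction to $\Omega_+$ followed by Stein's extension to $\R^N$. It is bounded on every $L_\ell$ and $W^1_\ell$. For $w\in\CX$ write $Y_w=\int_0^tw\,dt'$, and let $B$, $F$, $A$ be the matrices formed from $Y_w$. Let $\widehat B=\CE B$ and $S=\mu(\nabla uA^\top+A\nabla u^\top)A$. Define $\CN(w;u)=(h,R,g,H)$ by
\begin{gather*}
h=-\rho B^\top\pa_tu+B^\top\Di S-\Di(\widehat B^\top S),\qquad H=\mu\DD(u)-(I+\widehat B)^\top S,\\
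R=(I-A^\top)u,\qquad g=(I-A):\nabla u .
\end{gather*}
This expression is linear in $u$ and polynomial in $(B,\widehat B)$, and $\CN(0;u)=0$. Put also
\[
\CF(w)=\big(\rho F^\top f(\xi+Y_w,t),0,0,0\big).
\]

Suppose that $Y_w\in V^\alpha(W^2_s)$. Then $Y_w(t)\in W^1_\infty(\Omega)$, so Piola's identity $\Di A=0$ holds in all of $\Omega$. It gives $(R,\nabla\varphi)=-(g,\varphi)$ for $\varphi\in\CT_+$. Moreover $\jump{An}=0$, because $An$ involves only tangential derivatives of $Y_w$.

Let $u\in\CX$ with $Y_u\in V^\alpha(W^2_s)$ and $u(0)=v_0$. We claim that $u$ solves \eqref{L} if and only if it is an energy solution of \eqref{S} with
\begin{equation}\label{fp}
Z=\CN(u;u)+\CF(u).
\end{equation}
Indeed, both problems contain the conditions $A^\top u\in J_2$ and $A:\nabla u=0$. Since $\pa_t\det F=A:\nabla u$, these imply $\det F=1$ and $F^\top A=I$. The momentum equation in \eqref{S} reads
\[
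F^\top\big(\rho\pa_tu-\Di S-\rho f(X,t)\big)+\nabla\Fq=0,
\]
which is the one in \eqref{L} multiplied by $F^\top$. The stress conditions in \eqref{S} are those in \eqref{L} multiplied by the trace of $F^\top$ from $\Omega_+$.

\subsection{Estimates of the displacement and of the nonlinear terms}
Let $E=L_s\times W^1_s\times W^1_s$. For $u\in\CX$ and $Z=(h,R,g,H)\in\CY$ set
\begin{gather*}
[u]=\Var(Y_u;W^2_s),\qquad [Z]=\Var\Big(\int_0^t(h,g,H)\,dt';E\Big),\\
\nn u=[u]+\tau\|u\|_\CX,\qquad \nn Z=[Z]+\tau\|Z\|_\CY .
\end{gather*}
The brackets are understood to be infinite unless the paths are continuous. The fields with $\nn u<\infty$ form a Banach space.

For a continuous path of finite $\alpha$-variation, the $\alpha$-th power of the variation on $[t_0,t_1]$ is a continuous and superadditive function of the interval, and vanishes for $t_0=t_1$ \cite[Proposition 5.8]{FV}. We also need Young's theorem \cite{Yo}, \cite[Chapter 1]{LCL}. If $\alpha<2$, $y\in V^\alpha(E_1)$ and $Q\in V^\alpha(\mathcal L(E_1,E_2))$ for Banach spaces $E_1,E_2$, then the Riemann--Stieltjes sums for $\int_0^tQ\,dy$ converge in $E_2$, the integral belongs to $V^\alpha(E_2)$, and
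\begin{equation}\label{young}
\Var\Big(\int_0^tQ\,dy\Big)\le C_\alpha\big(\|Q(0)\|+\Var(Q)\big)\Var(y).
\end{equation}

\begin{lemm}\label{lem:disp}
If $u\in\CX$ is an energy solution of \eqref{S} with $\nn Z<\infty$, then
\[
[u]\le C\big([Z]+\Var(u;L_s)+\|u\|_{L_1W^2_q}\big)\le C\big([Z]+\tau\|u\|_\CX\big).
\]
\end{lemm}

\begin{proof}
Integrate \eqref{S} over $[t_0,t_1]$. The increment $y=Y_u(t_1)-Y_u(t_0)$ solves the stationary problem of Corollary \ref{cor:stat} with the data
\[
\int_{t_0}^{t_1}h\,dt-\rho\big(u(t_1)-u(t_0)\big),\qquad\int_{t_0}^{t_1}g\,dt,\qquad\int_{t_0}^{t_1}H\,dt .
\]
Since $\theta>1/2$, we have $W^2_q\subset W^1_s$. The corollary with $\ell=s$ gives
\[
\|y\|_{W^2_s}\le C\Big(\Big\|\int_{t_0}^{t_1}(h,g,H)\,dt\Big\|_E+\|u(t_1)-u(t_0)\|_s+\int_{t_0}^{t_1}\|u\|_{W^2_q}\,dt\Big).
\]
Sum the $\alpha$-th powers over a partition to get the first inequality. The continuity of $Y_u$ and the second inequality follow from Lemma \ref{lem:varu}.
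\end{proof}

\begin{lemm}\label{lem:nl}
Let $\nn{w_1},\nn{w_2}\le1$ and $u\in\CX$. Then
\begin{align}
\|\CN(w_1;u)-\CN(w_2;u)\|_\CY&\le C\nn{w_1-w_2}\|u\|_\CX,\label{n1}\\
[\CN(w_1;u)-\CN(w_2;u)]&\le C[w_1-w_2]\big([u]+\Var(u;L_s)\big),\label{n2}\\
\nn{\CF(0)}\le C\tau M,\qquad\nn{\CF(w_1)-\CF(w_2)}&\le C\tau M\nn{w_1-w_2}.\label{n3}
\end{align}
\end{lemm}

\begin{proof}
Let $w=w_1-w_2$. For a polynomial $P$, let $b=P(B_1,\widehat B_1)-P(B_2,\widehat B_2)$. Since $W^1_s$ is an algebra contained in $L_\infty$,
\begin{equation}\label{b}
b(0)=0,\qquad\|b\|_{L_\infty W^1_s}\le\Var(b;W^1_s)\le C[w].
\end{equation}
Also, pointwise,
\begin{equation}\label{bt}
|\pa_tb|\le C\big(|\nabla w|+|\CE\nabla w|\big)+C[w]\big(|\nabla w_2|+|\CE\nabla w_2|\big).
\end{equation}

Each term of the difference in \eqref{n1} contains one factor of the form $b$. So \eqref{b} and the multiplier property bound $h$ and $R$ in $L_pL_\ell$, and $g$ and $H$ in $L_pW^1_\ell$, by $C[w]\|u\|_\CX$ for $\ell\in\Lambda$. The entries of $R$ and $H$ are sums of terms $b\,u_i$ and $\mu b\,\pa_ku_i$. Their time derivatives are
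\[
b\,\pa_tu_i+(\pa_tb)u_i\qquad\text{and}\qquad\mu b\,\pa_k\pa_tu_i+\mu(\pa_tb)\pa_ku_i .
\]
The first summands are bounded by $C[w]\|u\|_\CX$ in $L_pL_\ell$ and $L_pW^{-1}_\ell$ respectively. By \eqref{bt} and Lemma \ref{lem:prod}, the second summands are bounded in the same spaces by $C\tau(\|w\|_\CX+[w]\|w_2\|_\CX)\|u\|_\CX$. Also $R(0)=0$ and $H(0)=0$, because $b(0)=0$. This proves \eqref{n1}.

The components $(h,g,H)$ of the difference can be written as $Q_1(t)u+Q_2(t)\pa_tu$, with $Q_1(t)\in\mathcal L(W^2_s,E)$ and $Q_2(t)\in\mathcal L(L_s,E)$. By \eqref{b}, $Q_i(0)=0$ and $\Var(Q_i)\le C[w]$. These operators are also continuous in $t$ between the corresponding spaces with exponent $q$. In those spaces the Riemann--Stieltjes sums converge to the Bochner integral. Therefore
\[
\int_0^t(Q_1u+Q_2\pa_tu)\,dt'=\int_0^tQ_1\,dY_u+\int_0^tQ_2\,du,
\]
and \eqref{young} gives \eqref{n2}.

Finally, $|f(\xi+Y_{w_1},t)-f(\xi+Y_{w_2},t)|\le\|\nabla f(t)\|_{L_\infty}|Y_w|$, and $\|Y_w\|_{L_\infty L_\ell}\le C\nn w$ for $\ell\in\Lambda\cup\{s\}$. For these $\ell$, it follows that $\CF(0)$ and $\CF(w_1)-\CF(w_2)$ are bounded in $L_pL_\ell$ by $CM$ and $CM\nn w$. Since $[(h,0,0,0)]\le T^{1-1/p}\|h\|_{L_pL_s}$, we obtain \eqref{n3}.
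\end{proof}

Combining \eqref{n1}, \eqref{n2} and Lemma \ref{lem:varu}, we get for $\nn{w_1},\nn{w_2}\le1$
\begin{equation}\label{quad}
\nn{\CN(w_1;w_1)-\CN(w_2;w_2)}\le C\big(\nn{w_1}+\nn{w_2}\big)\nn{w_1-w_2}.
\end{equation}

\subsection{Existence and uniqueness}\label{ss:fix}
\begin{proof}[Proof of Theorem \ref{thm:local}]
For $\nn w\le1$, let $\Psi(w)$ be the energy solution of \eqref{S} with initial value $v_0$ and data $\CN(w;w)+\CF(w)$. By Theorem \ref{thm:lin} and Lemma \ref{lem:disp}, solutions of \eqref{S} satisfy $\nn u\le C(\tau\|u(0)\|_\CD+\nn Z)$. So \eqref{n3} and \eqref{quad} give
\[
\nn{\Psi(0)}\le C_0\tau M,\qquad\nn{\Psi(w_1)-\Psi(w_2)}\le C_0\big(\nn{w_1}+\nn{w_2}+\tau M\big)\nn{w_1-w_2}
\]
with some $C_0\ge1$. Let $\delta=1/(10C_0)$, and take $T$ so small that $2C_0\tau M\le\delta$. Then $\Psi$ maps the ball $\nn w\le2\delta$ into itself with Lipschitz constant at most $1/2$. Its fixed point satisfies $\nn u\le2C_0\tau M\le\delta$, and hence $\|u\|_\CX\le2C_0M$. By Subsection \ref{ss:red} it solves \eqref{L}. The equation gives the bound for $\nabla\Fq$.

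Let $u'$ be any solution on $[0,T]$, and let $\nn{u'}_t$ be its norm computed for the interval $[0,t]$. This is a continuous function of $t$ that tends to $0$ as $t\to0$. The contraction argument applies on each $[0,t]$. So $\nn{u'}_t\le2\delta$ implies $u'=u$ on $[0,t]$, and therefore $\nn{u'}_t\le\delta$. By continuity $u'=u$ on $[0,T]$. The equations then determine the pressure.

For the last assertion take $r=s=q$, $\alpha=1$ and $\Lambda=\{q\}$. Under the stated hypotheses, \cite[Theorem 2.1]{SSZ} (taken from \cite{MS}) solves \eqref{S} uniquely for the density $\eta$. It gives the estimate of Theorem \ref{thm:lin} for $T\le1$, with the additional term $\|(g,H)\|_{H^{1/2}_p(\R;L_q)}$ for the extended data. After localizing with the $\zeta_j$ and flattening, \eqref{half} bounds this term by $C\|Z\|_{\CY_q}$. A Neumann series passes from $\eta$ to $\rho$. Lemma \ref{lem:disp} is not needed, since now $[u]\le\|u\|_{L_1W^2_q}$. The rest of the proof is unchanged.
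\end{proof}

\section{Global solvability in bounded domains}\label{sec:glob}

Let $\Omega$ be bounded and $f=0$. If $\Gamma_-=\emptyset$, let $(\Bp_i)$ be a basis of the rigid motions and $W_i=\nabla\Bp_i$. If $\Gamma_-\ne\emptyset$, all sums over $i$ below are empty.

\subsection{A modified problem}
We remove the rigid motions by a correction of finite rank, a familiar device for droplets (compare \cite{EKS}). Put
\[
K_0u=\sum_i(\rho u,\Bp_i)\rho\Bp_i,\qquad \mathcal G(u)=\Big(-\sum_i(\rho u,W_iY_u)\rho\Bp_i,\,0,0,0\Big),\qquad m_i(t)=(\rho u,\Bp_i\circ X).
\]
The \emph{modified problem} is \eqref{S} with $K=K_0$, $Z=\CN(u;u)+\mathcal G(u)$ and $u(0)=v_0$.

\begin{lemm}\label{lem:mod}
Let $(\rho v_0,\Bp_i)=0$ for all $i$. A field $u\in\CX$ with $[u]<\infty$ solves the modified problem if and only if it solves \eqref{L}.
\end{lemm}

\begin{proof}
We have $\Bp_i\circ X=\Bp_i+W_iY_u$. So, as in Subsection \ref{ss:red}, the modified problem is \eqref{L} with the momentum equation
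\[
\rho\pa_tu-\Di(S-\Fq A)=-\sigma\sum_im_i\,\rho A\Bp_i
\]
and $\sigma=1$. Problem \eqref{L} itself has $\sigma=0$. It suffices to show that all $m_i$ vanish in both cases, and we may assume $\Gamma_-=\emptyset$.

Write $S-\Fq A=\mathbb TA$, where $\mathbb T$ is symmetric. Since $AF^\top=I$ and $W_k$ is antisymmetric,
\[
(\mathbb TA):\nabla(\Bp_k\circ X)=\mathbb T:W_k=0,\qquad u\cdot\pa_t(\Bp_k\circ X)=u\cdot W_ku=0 .
\]
Testing the equation with $\Bp_k\circ X$ therefore gives $m_k'=-\sigma\sum_im_i(\rho A\Bp_i,\Bp_k\circ X)$. This is a linear system with bounded coefficients, and $m(0)=0$. Hence $m=0$.
\end{proof}

The case $\sigma=0$ also shows that the $m_k$ are conserved. So the orthogonality condition in Theorem \ref{thm:global} is necessary for decay.

\subsection{Construction of the global solution}
\begin{proof}[Proof of Theorem \ref{thm:global}]
By Korn's inequality in the bounded domain $\Omega$, the operator $K_0$ is coercive. Fix $\ep>0$ so small that $K_0-\ep\rho$ is coercive too. For $0<T<\infty$ we now put
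\[
\nn u=[u]+\|e^{\ep t}u\|_\CX,\qquad\nn Z=[Z]+\|e^{\ep t}Z\|_\CY .
\]
All constants below are independent of $T$. The seminorm $\Var$ is subadditive over adjacent intervals. Applying Lemma \ref{lem:varu} on intervals of length at most $1$ and summing a geometric series, we get
\begin{equation}\label{glob1}
\Var(u;L_s)+\|u\|_{L_1W^2_q}\le C\|e^{\ep t}u\|_\CX .
\end{equation}

Let $u$ solve \eqref{S} with $K=K_0$ and data $Z$. Then $e^{\ep t}u$ solves it with $K=K_0-\ep\rho$ and data $e^{\ep t}Z$, so Theorem \ref{thm:lin} applies. The first inequality of Lemma \ref{lem:disp} holds on any interval, and the extra term $K_0u$ contributes at most $C\|u\|_{L_1L_2}$ to it. With \eqref{glob1} we obtain
\[
\nn u\le C\big(\|u(0)\|_\CD+\nn Z\big).
\]

The proofs of \eqref{n1}, with $\tau=1$, and of \eqref{n2} are valid for every $T$. Moreover
\[
e^{\ep t}\CN(w;u)=\CN(w;e^{\ep t}u)+(\ep\rho B^\top e^{\ep t}u,0,0,0).
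\]
Together with \eqref{glob1}, this proves \eqref{quad} for the new norms. The quadratic map $\mathcal G$ satisfies the same estimate, because $\|(\rho u,W_iY_w)\rho\Bp_i\|_{L_\infty}\le C[w]\|u(t)\|_2$.

Let $\Psi(w)$ solve \eqref{S} with $K=K_0$, initial value $v_0$ and data $\CN(w;w)+\mathcal G(w)$. On the unit ball we have shown that
\[
\nn{\Psi(0)}\le C_0\|v_0\|_\CD,\qquad\nn{\Psi(w_1)-\Psi(w_2)}\le C_0\big(\nn{w_1}+\nn{w_2}\big)\nn{w_1-w_2},
\]
with some $C_0\ge1$. Let $\delta=1/(10C_0)$ and $2C_0\|v_0\|_\CD\le\delta$. Then $\Psi$ has exactly one fixed point in the ball $\nn w\le2\delta$, and it satisfies $\nn u\le2C_0\|v_0\|_\CD$. By Lemma \ref{lem:mod} it solves \eqref{L}, and the equation bounds $e^{\ep t}\nabla\Fq$.

Any other solution $u'$ is also a fixed point, by the same lemma, and $\nn{u'}_t\to\|v_0\|_\CD<\delta$ as $t\to0$. The continuity argument of Subsection \ref{ss:fix} gives $u'=u$.
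\end{proof}

\section{Nonexistence results}\label{sec:sharp}

\subsection{Rough densities}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
\emph{Step 1: a singular acceleration.} Define $\beta\in\,]0,1-2/q]$ by $\tan^2(\beta\pi/4)=\rho_1/\rho_2$. Place the origin in $\Omega_+$ and write $x=(\sigma\cos\omega,\sigma\sin\omega,x'')$. Following Kellogg \cite{Ke}, set
\[
(\rho,\Theta)=\begin{cases}\big(\rho_1,\ \cos\beta\omega\big),&|\omega|\le\pi/4,\\[2pt]
\big(\rho_2,\ \cot(\beta\pi/4)\sin\beta(\tfrac\pi2-\omega)\big),&\pi/4<\omega<3\pi/4,\end{cases}
\]
and extend by $\rho(\omega+\pi)=\rho(\omega)$, $\Theta(\omega+\pi)=-\Theta(\omega)$. By the choice of $\beta$, both $\Theta$ and $\rho^{-1}\Theta'$ are Lipschitz, and $(\rho^{-1}\Theta')'=-\beta^2\rho^{-1}\Theta$.

Take a smooth cut-off $\chi=\chi_1(\sigma)\chi_2(x'')$ with compact support in $\Omega_+$, each factor being $1$ near $0$. Put
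\[
\psi=\chi\sigma^\beta\Theta,\qquad G=\big(\pa_\sigma^2+\sigma^{-1}\pa_\sigma-\beta^2\sigma^{-2}+\Delta_{x''}\big)(\chi\sigma^\beta),\qquad f_0=-\beta^{-2}\sigma G\,\rho^{-1}\Theta'\,e_\omega .
\]
For small $\sigma$ we have $G=\sigma^\beta\Delta_{x''}\chi_2$. Hence $f_0$ is Lipschitz with compact support. Moreover
\[
\di(\rho^{-1}\nabla\psi)=\rho^{-1}\Theta G=\di f_0
\]
as distributions. The axis contributes nothing, since the flux through $\{\sigma=\sigma_0\}$ is $O(\sigma_0^\beta)$. So
\[
z=f_0-\rho^{-1}\nabla\psi
\]
is a solenoidal $L_2$ field with compact support in $\Omega_+$. It does not belong to $L_q$, because $(1-\beta)q\ge2$. Also $(\rho f_0,\varphi)=(\rho z,\varphi)$ for $\varphi\in V$.

\emph{Step 2: choice of $\phi$.} Let $\mathcal H$ be the closure of $V$ in $L_2(\rho\,d\xi)$. Mollification shows that $z\in\mathcal H$. Let $\CA\ge0$ be the self-adjoint operator in $\mathcal H$ defined by the form $\frac12(\mu\DD(u),\DD(\varphi))$ on $V$. Then
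\[
\gamma(t):=\sup_{0\le t'\le t}\|e^{-t'\CA}z-z\|_2\to0\qquad(t\to0).
\]
The set $\{y\in L_2:\|y\|_q\le k2^k\}$ is closed in $L_2$ and does not contain $z$. Let $d_k>0$ be its $L_2$ distance from $z$. Choose $T_k\in\,]0,1[$ with $T_k\to0$ and
\begin{equation}\label{Tk}
\gamma(T_k)+k2^kT_k^{1/k}<d_k .
\end{equation}
Put
\[
\phi=\sum_{k\ge1}2^{-k}T_k^{-1/p}\,\mathbf 1_{]0,T_k[}\in L_p(0,1),\qquad I_k=\int_0^{T_k}\phi\,dt\ge2^{-k}T_k^{1-1/p}.
\]
Let $u_L$ be the energy solution of \eqref{S} with $K=0$, data $\CF(0)=(\phi\rho f_0,0,0,0)$ and $u_L(0)=0$. By \eqref{var}, $u_L(t)=\int_0^t\phi(t')e^{-(t-t')\CA}z\,dt'$. Since $\phi\ge0$,
\begin{equation}\label{uL}
\|I_k^{-1}u_L(T_k)-z\|_2\le\gamma(T_k).
\end{equation}

\emph{Step 3: the contradiction.} Suppose that $u$ solves \eqref{L} on some $[0,T]$. Constants may now depend on $u$, but not on $t$ or $k$. We use the norms of Section \ref{sec:loc} on $[0,t]$, and recall that Lemmas \ref{lem:disp} and \ref{lem:nl} do not require (A3). We have $\nn u_t\to0$ as $t\to0$. For small $t$, Lemma \ref{lem:disp}, \eqref{n3} and \eqref{quad} give $\nn u_t\le C\nn u_t^2+Ct^\kappa$, and hence $\nn u_t\le Ct^\kappa$.

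By \eqref{fp}, $u-u_L$ solves \eqref{S} with the data $\CN(u;u)+\CF(u)-\CF(0)$. By \eqref{n1} and \eqref{n3}, their $\CY_2$ norm on $[0,t]$ is at most $Ct^\kappa$. Theorem \ref{thm:lin} with exponent $2$ holds for every density. With H\"older's inequality in time it gives
\[
\|u(t)-u_L(t)\|_2\le Ct^{1-1/p+\kappa}.
\]
On the other hand $\|u(t)\|_q\le Ct^{1-1/p}$, since $\pa_tu\in L_pL_q$ and $u(0)=0$. By \eqref{uL}, the field $y_k=I_k^{-1}u(T_k)$ therefore satisfies
\[
\|y_k\|_q\le C2^k,\qquad\|y_k-z\|_2\le\gamma(T_k)+C2^kT_k^\kappa .
\]
For large $k$ this contradicts \eqref{Tk} and the definition of $d_k$.
\end{proof}

\subsection{Critical and supercritical exponents}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Let $\rho$ be constant on the ball $O\subset\dOm$. Take a solenoidal field $0\ne\psi\in C_c^\infty(\R^N)$. Choose $k_0$ and points $x_k$ so that the fields $\psi_k=2^k\psi(2^k(\cdot-x_k))$, $k\ge k_0$, have disjoint supports in a compact subset of $O$. By interpolation,
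\[
\|\psi_k\|_\CD\le C2^{k(3-2/p-N/q)}\le C,\qquad\text{while}\qquad\|\psi_k\|_s=2^{k(1-N/s)}\|\psi\|_{L_s(\R^N)} .
\]
So $v_0=\sum k^{-2}\psi_k$ belongs to $\CD$, but to no $L_s$ with $s>N$.

Suppose that $u$ is a solution. We have $q<N$ and $Y\in V^1(W^2_q)$, so we may decrease $s$ and assume $s\le r$. Multiplying the momentum equation by $F^\top$ gives, in $O$,
\[
\rho\,\pa_t(F^\top u)+\nabla\big(\Fq-\tfrac12\rho|u|^2\big)=F^\top\Di S .
\]
As in the proof of \eqref{n2}, the time integral of the right-hand side is a Young integral against $dY$, and so lies in $L_s$. Choose $t$ with $u(t)\in W^2_q\subset L_\infty$. Integrating over $[0,t]$ and taking the curl, we find that $\operatorname{curl}v_0\in W^{-1}_s(O)$. Since $v_0$ is solenoidal with compact support in $O$, elliptic regularity gives $v_0\in L_s$. This is a contradiction.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemm}\label{lem:int}
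For $H\in W^1_2$ one has $\|H\|_2^2\le C\|H\|_{W^1_2}\|H\|_{W^{-1}_2}$.
\end{lemm}

\begin{proof}
Let $0\le\chi\le1$ vanish near $\pa\dOm$ and equal $1$ at distance greater than $d$ from it, with $|\nabla\chi|\le C/d$. Write $\|H\|_2^2=(H,\chi H)+(H,(1-\chi)H)$ and use the trace inequality in the boundary strip. For small $d$,
\[
\|H\|_2^2\le C\|H\|_{W^{-1}_2}\big(\|H\|_{W^1_2}+d^{-1}\|H\|_2\big)+Cd\,\|H\|_2\|H\|_{W^1_2}.
\]
Take for $d$ a small multiple of $\|H\|_2/\|H\|_{W^1_2}$.
\end{proof}

\begin{lemm}\label{lem:prod}
Let $q\ge2$ and $2/p+N/q<3$. There is $\kappa>0$ such that the following holds for all $T$, all $u,w\in\CX$ and all $\ell\in\Lambda$. If $|G|\le|\nabla w|+|\CE\nabla w|$, then
\[
\|Gu\|_{L_pL_\ell}+\|G\nabla u\|_{L_pW^{-1}_\ell}\le C\min\{T,1\}^\kappa\|w\|_\CX\|u\|_\CX .
\]
\end{lemm}

\begin{proof}
Extend the fields to $t\in\R_+$, and from each phase to $\R^N$. The mixed derivative theorem and Sobolev's embedding give, for $j=0,1$, $p\le a<\infty$ and $\ell\le b<\infty$,
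\begin{equation}\label{emb}
\|\nabla^ju\|_{L_aL_b}\le C\|u\|_\CX\qquad\text{if}\quad 2\Big(\frac1p-\frac1a\Big)+N\Big(\frac1\ell-\frac1b\Big)<2-j .
\end{equation}
The condition is strict, so a slight increase of $a$ yields an additional factor $\min\{T,1\}^\kappa$.

For the first product use $G\in L_{3p/2}L_{3q/2}$ and $u\in L_{3p}L_b$ with $\frac1b=\frac1\ell-\frac2{3q}$. The left-hand side of the condition in \eqref{emb} equals $\frac13(\frac2p+\frac Nq)<1$ for $G$, and $\frac23(\frac2p+\frac Nq)<2$ for $u$.

For the second product choose $\beta$ with $0\le\beta\le\frac1q$, $\beta<\frac1N$ and $\frac2p+\frac Nq-N\beta<2$. One can take $\beta=\frac1q$ if $q>N$, and $\beta$ close to $\frac1N$ otherwise. Let $e=\frac12(\frac1q-\beta)$, so that $\frac1p+Ne<1$. By \eqref{emb}, $G\in L_{2p}L_{b_1}$ and $\nabla u\in L_{2p}L_{b_2}$, where $\frac1{b_1}=\frac1q-e$ and $\frac1{b_2}=\frac1\ell-e$. The product lies in $L_pL_m$ with $\frac1m=\frac1\ell+\beta<1$, and $L_m\subset W^{-1}_\ell$ because $\beta<\frac1N$.
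\end{proof}

\begin{lemm}\label{lem:varu}
Assume \eqref{salpha} and $T\le1$. Every $u\in W^{2,1}_{q,p}$ belongs to $V^\alpha(L_s)$, and
\[
\Var(u;L_s)\le CT^{\theta-1/p}\|u\|_{W^{2,1}_{q,p}} .
\]
\end{lemm}

\begin{proof}
For an interval $J=[t_0,t_1]$, let $a_J$ be the $L_p(J)$ norm of $\|\pa_tu\|_q+\|u\|_{W^2_q}$. Fix one endpoint of $J$, and let $u_k$ be the average of $u$ over the subinterval of length $h_k=2^{-k}|J|$ that contains this endpoint. Then
\[
\|u_{k+1}-u_k\|_q\le Ch_k^{1-1/p}a_J,\qquad\|u_{k+1}-u_k\|_{W^2_q}\le Ch_k^{-1/p}a_J .
\]
The inequality $\|y\|_s\le C\|y\|_q^\theta\|y\|_{W^2_q}^{1-\theta}$ gives $\|u_{k+1}-u_k\|_s\le Ch_k^{\theta-1/p}a_J$. Note that $u_0\in W^2_q\subset L_s$ is the same for both endpoints. Summing over $k$, we obtain $u(t_0),u(t_1)\in L_s$ and
\[
\|u(t_1)-u(t_0)\|_s\le C|J|^{\theta-1/p}a_J .
\]
For a partition of $[0,T]$, H\"older's inequality gives
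\[
\sum_J\big(|J|^{\theta-1/p}a_J\big)^{1/\theta}\le T^{1-1/(p\theta)}\Big(\sum_Ja_J^p\Big)^{1/(p\theta)} .
\]
This proves the lemma for $\alpha=1/\theta$, and hence for larger $\alpha$.
\end{proof}

\end{document}
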